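\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\GO}{\Omega}
\newcommand{\Ge}{\epsilon}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CK}{\mathcal K}
\newcommand{\CR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{On nonlocal geometric rigidity estimates with arbitrary radial kernels in John domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which radial kernels admit the nonlocal geometric rigidity estimate in a bounded John domain of $\R^n$, for $n\ge2$ and $1\le p<\infty$. The kernel may be any rotation invariant measure with finite $p$-th moment that charges short bonds, and a single moment condition is necessary and sufficient. For doubling kernels the same criterion applies in every bounded set with the measure density property. For the fractional kernel in a John domain the best constant is of exact order $(1-s)^{-1}$. In uniform domains and for $p>1$, the nonlocal Korn inequality holds without the moment condition. The main tool is a quantitative $L^p$ form of the Beckman--Quarles theorem, that is, a rigidity estimate that uses bonds of one length only.
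\end{abstract}

\section{Introduction}
\label{sec:1}

An elastic body that is barely strained can only have moved almost rigidly. For deformations that have a gradient, the optimal form of this statement is the Geometric Rigidity Estimate (GRE) of Friesecke, James, and M\"uller.

\begin{theorem}[{\cite{FJM}; see \cite[Theorem~3.1]{Conti} for general $p$}]
\label{Thm:FJM}
Let $n\ge2$, $1<p<\infty$, and let $\GO\subset\R^n$ be a bounded Lipschitz domain. Every $u\in W^{1,p}(\GO,\R^n)$ satisfies
$$
\min_{R\in \mathrm{SO}(n)}\|\nabla u-R\|_{L^p(\GO)}\le C(n,p,\GO)\,\|\dist(\nabla u,\mathrm{SO}(n))\|_{L^p(\GO)}.
$$
\end{theorem}

With the skew-symmetric matrices in place of $\mathrm{SO}(n)$ this is Korn's inequality \cite[Theorem~2.1]{Conti}. By Ornstein's theorem \cite{Ornstein,CFM}, Korn's inequality is false for $p=1$, even for smooth compactly supported fields.

In peridynamics \cite{Silling} strain is attached to bonds, that is, to pairs of points. The nonlinear and the linearized strains of the bond $(x,y)$ are
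\begin{equation}
\label{strains}
\omega u(x,y)=|u(x)-u(y)|-|x-y|,\qquad Eu(x,y)=(u(x)-u(y))\cdot\frac{x-y}{|x-y|}.
\end{equation}
The nonlocal GRE with a radial kernel $\rho$ is the inequality
\begin{equation}
\label{GRE}
\inf_{R\in\mathrm O(n)}\int_\GO\int_\GO\rho(|x-y|)\,|u(x)-u(y)-R(x-y)|^pdxdy\le C\int_\GO\int_\GO\rho(|x-y|)\,|\omega u|^pdxdy.
\end{equation}
The nonlocal Korn's first inequality (KFI) has $Eu$ in place of $\omega u$ and skew-symmetric $R$.

The KFI was first studied for the fractional kernel $\rho(t)=t^{-n-sp}$, $0<s<1$; see \cite{Mengesha,HMMS}. Acosta, Drelichman, Dur\'an, L\'opez-Garc\'ia, and Ojea \cite{ADDLO} proved it for $p>1$ in uniform domains. In John domains they proved a variant in which only bonds shorter than the distance to the boundary are kept. Mengesha and Scott \cite{MS} treated $1\le p\le\infty$ in Lipschitz domains, with a constant independent of $s$ when $1<p<\infty$.

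The estimate (\ref{GRE}), and the KFI for the same kernels, were obtained independently in two recent papers. Scott \cite[Theorem~2.1]{Scott} considers Lipschitz domains and nonincreasing kernels with $\rho(t/2)\le q\rho(t)$ for small $t$, where $q<2^{n+p}$. He also shows by an example that the restriction on $q$ cannot be dropped. Harutyunyan and Mikayelyan \cite[Theorems~2.2 and 2.3]{HM}, whose paper is our starting point, consider uniform domains. Their kernels are positive and almost decreasing, and satisfy
\begin{equation}
\label{HMhyp}
\begin{gathered}
c_2\rho(t)\le\rho(2t)\le c_2'\rho(t),\qquad 0<c_2\le c_2'<1,\\
\int_0^at^{n+p-1}\rho(t)dt\le c_3a^{n+p}\rho(a),\qquad \int_a^1t^{n-1}\rho(t)dt\le c_4a^n\rho(a).
\end{gathered}
\end{equation}
Their proof rests on the reduction theorem \cite[Theorem~2.1]{Har}. The constant there grows like $c_3^p$, which is $(1-s)^{-p}$ for the fractional kernel.

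In this paper we replace these sufficient conditions by one that is also necessary, and we enlarge the class of domains. In a bounded John domain, for any radial kernel that charges short bonds, (\ref{GRE}) holds if and only if
$$
\int_{|z|\le a}|z|^p\rho(|z|)dz\le\kappa\, a^p\int_{a<|z|\le1}\rho(|z|)dz\qquad\text{for some $\kappa$ and all small }a>0.
$$
The kernel need not be monotone, positive, doubling, or even a function. For doubling kernels, $\GO$ need not be open or connected, and a lower bound on its density suffices. We also lower $(1-s)^{-p}$ to the optimal $(1-s)^{-1}$. Finally, for $p>1$ in uniform domains, we prove the KFI with one constant for all short range radial kernels.

The local estimates in \cite{HM,Scott} use all bonds in a cube or a ball, so they are not available for a kernel with gaps. We prove instead that bonds of a single length control the deformation. The corresponding exact statement is the theorem of Beckman and Quarles \cite{BQ}: \emph{for $n\ge2$, every map $\R^n\to\R^n$ that sends pairs at distance $1$ to pairs at distance $1$ is an isometry.}

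\section{Problem setting and the main results}
\label{sec:2}

Throughout, $n\ge2$, $1\le p<\infty$, and $\GO\subset\R^n$ is a nonempty bounded Borel set. After a dilation we assume that $\diam\GO\le1/4$. We write $B_t=B(0,t)$, $\GO(x,t)=\GO\cap B(x,t)$, and $d_G(x)=\dist(x,\partial G)$. Matrices carry the Frobenius norm.

\begin{definition}
The set $\GO$ is regular if $|\GO(x,t)|\ge ct^n$ for some $c>0$, all $x\in\GO$, and all $0<t\le1$.

A bounded domain $G$ is a $c$-John domain with center $z$, where $0<c\le1$, if each $x\in G$ is joined to $z$ by a curve $\gamma\colon[0,\ell]\to G$, parametrized by arc length from $x$, with $d_G(\gamma(l))\ge cl$.

A bounded domain $G$ is uniform if, for some $U\ge1$, any $x,y\in G$ are joined by a curve $\gamma\colon[0,\ell]\to G$, parametrized by arc length, with $\ell\le U|x-y|$ and $\min(l,\ell-l)\le Ud_G(\gamma(l))$.
\end{definition}

It is well known that each of the following classes is strictly contained in the next: Lipschitz domains, uniform domains, John domains, regular sets. For instance, a disk with a radial crack is a John domain but is not uniform.

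We treat two cases together. In the \emph{nonlinear case}, $S=\omega$ and $\CK=\mathrm O(n)$. In the \emph{linear case}, $S=E$ and $\CK$ is the space of skew-symmetric matrices. In both cases $Su(x,x)=0$, and $\CR$ is the set of affine maps with gradient in $\CK$. A \emph{field} on a set is a Borel map into $\R^n$ that is locally integrable in the interior of the set. Let $\sigma$ be the normalized surface measure on $\mathbb S^{n-1}$. The bonds of length $t$ in a set $G$ contribute
\begin{align*}
\CE_t(u;G)&=\int_G\int_{\mathbb S^{n-1}}\one_G(x+te)\,|Su(x,x+te)|^pd\sigma(e)dx,\\
\CD_t(u;G)&=\int_G\int_{\mathbb S^{n-1}}\one_G(x+te)\,|u(x+te)-u(x)|^pd\sigma(e)dx.
\end{align*}
We omit $G$ when $G=\GO$. Note that $\CD_t(u;G)\le2^p\|u\|_{L^p(G)}^p$.

A \emph{kernel} is a Borel measure $\nu$ on $(0,1]$ with $0<\int t^pd\nu<\infty$. We study the inequality
\begin{equation}
\label{main}
\inf_{r\in\CR}\int\CD_t(u-r)\,d\nu(t)\le C\int\CE_t(u)\,d\nu(t)\qquad\text{for all fields $u$ on }\GO.
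\end{equation}
Its best constant is denoted by $C_{\rm GRE}$ in the nonlinear case and by $C_{\rm KFI}$ in the linear case. For $d\nu=t^{n-1}\rho(t)dt$, the nonlinear case is (\ref{GRE}) in polar coordinates.

\medskip
\noindent\textbf{The hypotheses on the kernel.} Set $m(a)=\int_{(0,a]}t^pd\nu$ and $N(a)=\nu((a,1])$. Each of the following conditions is assumed only where stated.
\begin{itemize}
\item[(H)] There are $\kappa,a_0>0$ such that $m(a)\le\kappa a^pN(a)$ for $0<a\le a_0$.
\item[(D)] $d\nu=t^{n-1}\rho(t)dt$, where $0<\rho(t)\le c_0\rho(t')$ for all $t,t'\in(0,1]$ with $t/2\le t'\le2t$.
\end{itemize}

To each John domain $\GO$ we attach a length $t_*=t_*(n,p,\GO)>0$, specified in Section~\ref{Sub:4.2}. The requirement $m(t_*)>0$ below says that some bonds are short compared with the body. It is automatic if the support of $\nu$ accumulates at $0$.

\begin{theorem}[Nonlocal GRE]
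\label{Thm:GRE}
Assume one of the following:
\begin{itemize}
\item[(A)] $\GO$ is a John domain and $\nu$ is any kernel with $m(t_*)>0$;
\item[(B)] $\GO$ is a regular set and $\nu$ satisfies (D).
\end{itemize}
Then $C_{\rm GRE}<\infty$ if and only if (H) holds.
\end{theorem}

The kernels in (\ref{HMhyp}) and the nonzero kernels in \cite{Scott} satisfy $m(a)\le Ca^{n+p}\rho(a)\le Ca^pN(a)$ for small $a$. Thus case (A) contains both earlier theorems. Condition (H) also holds for every finite measure, hence for every integrable radial kernel, and for lacunary kernels such as $\sum_j2^{jsp}\delta_{2^{-j}}$ with $0<s<1$.

\begin{theorem}[The constant in the GRE]
\label{Thm:const}
\leavevmode
\begin{itemize}
\item[(i)] If $\GO$ is a John domain and (D) holds, then
$$
C_{\rm GRE}\le C(n,p,\GO,c_0)\Bigl(1+\sup_{0<a\le1/2}\frac{m(a)}{a^pN(a)}\Bigr).
$$
For $\rho(t)=t^{-n-sp}$ one has $c/(1-s)\le C_{\rm GRE}\le C/(1-s)$ for all $s\in(0,1)$.
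\item[(ii)] If $\GO$ is uniform and $m(t_*)>0$, then
$$
C_{\rm GRE}\le C\,K(\nu),\qquad K(\nu)=\sup_{0<a\le t_*}\frac{\int_{(0,1]}\min(1,t/a)^pd\nu(t)}{\int_{(0,t_*]}\min(1,t/a)^{p+1}d\nu(t)}.
$$
For $\rho=\one_{(0,h)}$ and for $\nu=\delta_h$ one has $c/h\le C_{\rm GRE}\le C/h$ for all $h\in(0,t_*]$.
\end{itemize}
Unless indicated otherwise, $c,C>0$ depend only on $n,p,\GO$.
\end{theorem}

\begin{theorem}[Nonlocal KFI]
\label{Thm:KFI}
\leavevmode
\begin{itemize}
\item[(i)] Under (A) or (B), condition (H) implies $C_{\rm KFI}<\infty$. For $p=1$ the converse holds too.
\item[(ii)] If $p>1$ and $\GO$ is uniform, then $C_{\rm KFI}\le C(n,p,\GO)\,m(1)/m(t_*)$ for every kernel with $m(t_*)>0$. In particular, one constant serves all kernels supported in $(0,t_*]$.
\item[(iii)] If $p>1$, $\GO$ is a John domain, and (D) holds, then $C_{\rm KFI}\le C(n,p,\GO,c_0)$. In particular, the fractional KFI holds in John domains with the full seminorms, uniformly in $s\in(0,1)$.
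\end{itemize}
\end{theorem}

The statements on general kernels will be reduced to the next two local estimates.

\begin{theorem}[Local GRE for one bond length]
\label{Thm:locGRE}
In the nonlinear case there are $M\ge4$ and $C$, depending only on $n$ and $p$, such that every field $u$ on $B_M$ satisfies
$$
\inf_{r\in\CR}\int_{B_2}|u-r|^pdx\le C\,\CE_1(u;B_M).
$$
\end{theorem}

\begin{theorem}[Local KFI for one bond length]
\label{Thm:locKFI}
In the linear case every $u\in L^1(B_2,\R^n)$ satisfies
$$
\inf_{r\in\CR}\int_{B_2}|u-r|^pdx\le C(n,p)\,\CE_1(u;B_2).
$$
\end{theorem}

Estimates at unit scale are transferred to scale $t$ around $x$ by applying them to $u(x+t\,\cdot)/t$. We do this without further comment.

\section{Proof of the local inequalities on concentric balls}
\label{sec:3}

The linear estimate comes first, since the nonlinear one depends on it.

\subsection{Proof of Theorem~\ref{Thm:locKFI}}

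The first step is a Fredholm type argument. Fredholm theory is also used in \cite{MS}, for bonds of all lengths.

\begin{proof}[Proof of Theorem~\ref{Thm:locKFI}]
\textbf{Step 1. Compactness.} Let $B=B_\varrho$ with $1<\varrho\le2$. For $x\in B$ put
\begin{align*}
T(x)&=\int\one_B(x+e)\,e\otimes e\,d\sigma(e),\\
\Lambda u(x)&=T(x)^{-1}\int\one_B(x+e)\,(e\otimes e)\,u(x+e)\,d\sigma(e).
\end{align*}
If $e\cdot x\le-|x|/2$, then $|x+e|^2\le|x|^2-|x|+1<\varrho^2$. Hence $T(x)\ge c(n)I$. Multiplying $Eu(x,x+e)=(u(x+e)-u(x))\cdot e$ by $\one_B(x+e)e$ and integrating in $e$, we get $u=\Lambda u+g$ with $\|g\|_{L^p(B)}^p\le C\CE_1(u;B)$. By iteration,
\begin{equation}
\label{iter}
u=\Lambda^{11}u+\sum_{i=0}^{10}\Lambda^ig.
\end{equation}

Since $|\Lambda u|\le C\sigma*(\one_B|u|)$, the operator $\Lambda$ is bounded on every $L^q(B)$. The Fourier transforms of $\sigma$ and of $(e\otimes e)\sigma$ are $O((1+|\xi|)^{-(n-1)/2})$, see \cite[Chapter~VIII]{Stein}. By Rellich's theorem, $\Lambda$ is therefore compact on $L^2(B)$. As $5(n-1)/2>n$, the fivefold convolution of $\sigma$ is a bounded function, so $\Lambda^5$ is bounded from $L^1(B)$ to $L^\infty(B)$. Thus $\Lambda^{11}=\Lambda^5\Lambda\Lambda^5$ is compact from $L^1(B)$ to $L^\infty(B)$.

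Now (\ref{iter}) has three consequences. Integrable fields of finite energy lie in $L^p(B)$. A bounded sequence in $L^p(B)$ whose energies tend to zero is precompact. The integrable fields of zero energy form a finite dimensional space.

\textbf{Step 2. Fields of zero energy.} Let $V$ be the space of all $w\in C^\infty(\overline B,\mathbb C^n)$ such that $(w(x+e)-w(x))\cdot e=0$ whenever $x,x+e\in B$ and $|e|=1$. It is finite dimensional by Step~1. It is invariant under the commuting operators $\partial_1,\dots,\partial_n$, and under $w\mapsto Q^Tw(Q\,\cdot)$ for $Q\in\mathrm O(n)$.

A common eigenvector of the $\partial_k$ has the form $w_0\exp(\zeta\cdot x)$ with $\zeta\in\mathbb C^n$. If $\zeta\ne0$, its orbit under $\mathrm O(n)$ is infinite, because $n\ge2$. This would give infinitely many independent elements of $V$, so $\zeta=0$. Every eigenspace of $\partial_k$ contains a common eigenvector. Hence all $\partial_k$ are nilpotent on $V$, and $V$ consists of polynomials.

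The affine elements of $V$ clearly have skew-symmetric gradient. If $V$ contained a polynomial of higher degree, then by differentiation it would contain some $w$ of degree exactly $2$. Since $\partial_kw\in V$, the array $\partial_k\partial_jw_i$ would be skew in $(i,j)$ and symmetric in $(j,k)$. Such an array vanishes, which is a contradiction. So the real elements of $V$ belong to $\CR$.

If $u\in L^1(B_2)$ has zero energy, then for each $\varrho\in(1,2)$ its sufficiently fine mollifications belong to $V$. It follows that $u\in\CR$.

\textbf{Step 3. Conclusion.} If the theorem were false, there would be $u_j\in L^p(B_2)$ with $\|u_j\|_{L^p}=\dist_{L^p}(u_j,\CR)=1$ and $\CE_1(u_j;B_2)\to0$. By Step~1 a subsequence converges in $L^p(B_2)$. The limit has zero energy and is at distance $1$ from $\CR$, contrary to Step~2.
\end{proof}

\subsection{Locating a point by its bonds}

The next lemma expresses that a point is determined by its distances to the vertices of a simplex. For balls, an argument of this kind appears in \cite{Scott}, based on \cite[Proposition~3.13]{Kohn}. We need it for arbitrary subsets of balls and of spheres.

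\begin{lemma}
\label{Lem:tri}
Let $\mu$ be either Lebesgue measure on $B_2$ or $\sigma$, and let $\Gamma\subset B_2$ be a Borel set with $\mu(\Gamma)\ge\theta>0$. The following hold in both cases, with $C=C(n,p,\theta)$.
\begin{itemize}
\item[(a)] Every affine map $\ell$ satisfies $\sup_{B_2}|\ell|^p+|\nabla\ell|^p\le C\int_\Gamma|\ell|^pd\mu$.
\item[(b)] If $x\in B_2$, $r\in\CR$, and $u$ is a Borel map on $\Gamma\cup\{x\}$, then
$$
|u(x)-r(x)|^p\le C\int_\Gamma\bigl(|Su(x,y)|^p+|u(y)-r(y)|^p\bigr)d\mu(y).
$$
\item[(c)] If $\mu$ is Lebesgue measure, there is $h=h(n,\theta)>0$ such that every Borel map $u$ on $\Gamma$ satisfies
$$
\inf_{r\in\CR}\int_\Gamma|u-r|^pdx\le C\int_\Gamma\int_{\Gamma\setminus B(x,h)}|Su(x,y)|^pdydx.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Choose $h$ so small that $(n+2)|B_h|\le\theta/2$ and the $h$-neighborhood of every hyperplane has $\mu$-measure at most $\theta/4$. Call $(x_0,\dots,x_n)\in B_2^{n+1}$ a \emph{frame} if each $x_i$, $i\ge1$, is at distance at least $h$ from the affine hull of its predecessors. Choosing the points one after another, we see that every set of measure at least $\theta/2$ contains a frame, and that the frames in $\Gamma^{n+1}$ have product measure at least $(\theta/2)^{n+1}$. For a frame, the matrix with columns $x_i-x_0$ has determinant at least $h^n$ in absolute value, so its inverse is bounded.

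We claim that for every frame, every $x\in B_2$, and every $r\in\CR$,
\begin{equation}
\label{tri1}
|u(x)-r(x)|\le C\eta,\qquad\eta=\max_i\bigl(|Su(x,x_i)|+|u(x_i)-r(x_i)|\bigr).
\end{equation}
In the linear case, $z=u(x)-r(x)$ satisfies $|z\cdot(x-x_i)|\le4\eta$. Hence $|z\cdot(x_i-x_0)|\le8\eta$, which gives (\ref{tri1}). In the nonlinear case, $z=r^{-1}(u(x))$ satisfies $\bigl||z-x_i|-|x-x_i|\bigr|\le\eta$. If $\eta\ge1$, then $|z-x|\le8+\eta\le9\eta$. If $\eta<1$, then $\bigl||z-x_i|^2-|x-x_i|^2\bigr|\le9\eta$, and subtracting the expression with $i=0$ gives $|(z-x)\cdot(x_i-x_0)|\le9\eta$. This proves (\ref{tri1}).

By Chebyshev's inequality, $\Gamma$ contains a frame on which the integrand in (a), respectively (b), is at most $2/\theta$ times its integral. This yields (a) directly and (b) by (\ref{tri1}).

For (c), let $f(x)$ be the inner integral on the right and assume that $J=\int_\Gamma f<\infty$. Averaging over the frames in $\Gamma^{n+1}$, we find one with
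$$
\sum_if(x_i)+\eta_0^p\le CJ,\qquad\eta_0=\max_{i,j}|Su(x_i,x_j)|.
$$
Define a matrix $F$ by $F(x_i-x_0)=u(x_i)-u(x_0)$. Then $\dist(F,\CK)\le C\eta_0$. Indeed, in the linear case the quadratic form of $F+F^T$ is $O(\eta_0)$ on all vectors $x_i-x_j$, and polarization gives $|F+F^T|\le C\eta_0$. In the nonlinear case with $\eta_0\le1$, the same argument gives $\dist(F,\mathrm O(n))\le|F^TF-I|\le C\eta_0$. If $\eta_0>1$, it suffices that $|F|\le C\eta_0$.

Thus some $r\in\CR$ has $\max_i|u(x_i)-r(x_i)|\le C\eta_0$. Integrating the $p$-th power of (\ref{tri1}) over $\Gamma'=\Gamma\setminus\bigcup_iB(x_i,h)$ gives $\int_{\Gamma'}|u-r|^p\le CJ$. For $x\in\Gamma$ we now apply (b) to $\Gamma'\setminus B(x,h)$, which has measure at least $\theta/2$. We get $|u(x)-r(x)|^p\le C(f(x)+J)$, and (c) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:locGRE}}

We first show that unit bonds control all bonds up to a small additive error. Step~1 below is a finite form of the Beckman--Quarles theorem. Such forms, for maps preserving unit distances exactly, are due to Tyszka \cite{Tyszka}.

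\begin{lemma}
\label{Lem:rough}
In the nonlinear case, for each $\Ge\in(0,1)$ there are $M\ge4$ and $C_\Ge$, depending only on $n,p,\Ge$, such that every field $u$ on $B_M$ satisfies
$$
\int_{B_2}\int_{B_2}\bigl(|\omega u(x,y)|-\Ge\bigr)_+^pdxdy\le C_\Ge\,\CE_1(u;B_M).
$$
\end{lemma}

\begin{proof}
\textbf{Step 1. A finite configuration.} Fix $l>0$. For a finite set $P\supset\{0,le_1\}$ and a map $f\colon P\to\R^n$, let $\Delta(f)$ be the largest value of $|\omega f(y,y')|$ over $y,y'\in P$ with $|y-y'|=1$, and $0$ if there is no such pair. We claim that for some $P$ and $\eta\in(0,1]$,
$$
\Delta(f)\le\eta\quad\Longrightarrow\quad|\omega f(0,le_1)|\le\Ge.
$$
Otherwise choose for each $(P,\eta)$ a counterexample $f_{P,\eta}$ vanishing at $0$, and extend it by zero to $\R^n$. These maps form a net, directed by increasing $P$ and decreasing $\eta$. Since $n\ge2$, each $y\in\R^n$ is joined to $0$ by a finite chain of unit steps. If the chain has $k$ steps and lies in $P$, then $|f_{P,\eta}(y)|\le2k$. So the net is eventually bounded at each point. By Tychonoff's theorem for the one-point compactification of $\R^n$, a subnet converges pointwise to a map $f\colon\R^n\to\R^n$. This map preserves unit distances, and $|\omega f(0,le_1)|\ge\Ge$. That contradicts the Beckman--Quarles theorem.

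Enlarge $P$ so that it contains a chain of $k$ unit steps from $0$ to $le_1$. If $\Delta(f)>\eta$, then $|\omega f(0,le_1)|\le l+k(1+\Delta(f))\le C\Delta(f)$. Hence
\begin{equation}
\label{finite}
|\omega f(0,le_1)|\le\Ge+C\Delta(f)\qquad\text{for all }f\colon P\to\R^n.
\end{equation}

\textbf{Step 2. Averaging over its placements.} Apply (\ref{finite}) to $f(y)=u(x+Qy)$, and integrate over $x\in B_6$ and over $Q\in\mathrm O(n)$ with the Haar probability measure. For each of the finitely many unit pairs $y,y'\in P$, substitute $x'=x+Qy$ and note that $Q(y'-y)$ has law $\sigma$. We obtain
\begin{equation}
\label{onelength}
\int_{B_6}\int_{\mathbb S^{n-1}}\bigl(|\omega u(x,x+le)|-\Ge\bigr)_+^pd\sigma(e)dx\le C\,\CE_1(u;B_M),
\end{equation}
where $C$ and $M$ depend on $n,p,\Ge,l$.

\textbf{Step 3. All lengths at once.} Take $C$ and $M$ valid for the finitely many $l\in\Ge\mathbb N\cap(0,5)$. Given $t\in(0,4)$, choose such an $l$ with $l-\Ge<t\le l$. There is $z\in\R^n$ with $|z|=l$ and $|z-te_1|=\Ge$. For $y=x+tQe_1$ and $y'=x+Qz$, the triangle inequality gives $|\omega u(x,y)|\le|\omega u(x,y')|+|\omega u(y,y')|+2\Ge$. Therefore
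$$
\bigl(|\omega u(x,y)|-4\Ge\bigr)_+\le\bigl(|\omega u(x,y')|-\Ge\bigr)_++\bigl(|\omega u(y,y')|-\Ge\bigr)_+.
$$
Integrate the $p$-th power over $x\in B_2$ and $Q\in\mathrm O(n)$, and use (\ref{onelength}) for the lengths $l$ and $\Ge$. The resulting bound is independent of $t$. Integration against $t^{n-1}dt$ proves the lemma with $4\Ge$ in place of $\Ge$, which is enough.
\end{proof}

We remove the additive error by linearization. The truncation and the use of the matrix exponential below are taken from the proof of \cite[Theorem~2.5]{HM}.

\begin{proof}[Proof of Theorem~\ref{Thm:locGRE}]
Let $\Ge\in(0,1)$ be chosen later and let $M$ be given by Lemma~\ref{Lem:rough}. Norms are taken in $L^p(B_2)$, and constants other than $C_\Ge$ are independent of $\Ge$. Assume that $\CE=\CE_1(u;B_M)<\infty$, and put
$$
g(x)=\Bigl(\int_{B_2}\bigl(|\omega u(x,y)|-\Ge\bigr)_+^pdy\Bigr)^{1/p},\qquad\text{so that}\qquad\|g\|^p\le C_\Ge\CE.
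$$
By Lemma~\ref{Lem:tri}(c), $u\in L^p(B_2)$ and $\alpha=\min_{r\in\CR}\|u-r\|\le C(\Ge+\|g\|)$. If $\|g\|\ge\Ge$, we are done. So assume that $\|g\|<\Ge$, and hence $\alpha\le C\Ge$.

Composing $u$ with an isometry, we may suppose that the identity is a minimizer. Set $v(x)=u(x)-x$. Lemma~\ref{Lem:tri}(b) with $\Gamma=B_2$ gives $|v|\le C_0(\Ge+g)$. Let $w$ be the pointwise projection of $v$ onto the closed ball of radius $C_0\Ge$. Then
$$
|w|\le C_0\Ge,\qquad\|w\|\le\alpha,\qquad\|v-w\|\le C_0\|g\|.
$$
For $|e|=1$ and $z\in\R^n$ one has $0\le|e+z|-1-e\cdot z\le|z|^2/2$. Thus, on unit bonds in $B_2$,
$$
|Ew(x,y)|\le|\omega u(x,y)|+|(v-w)(x)-(v-w)(y)|+C_0\Ge\,|w(x)-w(y)|.
$$
Let $Ax+b$, with $A^T=-A$, be a best approximation of $w$ by maps of this form. By Theorem~\ref{Thm:locKFI},
$$
\|w-Ax-b\|\le C\bigl(\CE^{1/p}+\|g\|+\Ge\alpha\bigr).
$$
Also $\|Ax+b\|\le2\|w\|$, so $|A|\le C\alpha\le C\Ge$ and $|\exp A-I-A|\le C\Ge\alpha$. Since $\exp A\in\mathrm O(n)$,
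$$
\alpha\le\|u-(\exp A)x-b\|\le\|v-w\|+\|w-Ax-b\|+C\Ge\alpha\le C_1\bigl(\CE^{1/p}+\|g\|+\Ge\alpha\bigr),
$$
with $C_1=C_1(n,p)\ge1$. The choice $\Ge=1/(2C_1)$ finishes the proof.
\end{proof}

\section{Proof of the inequalities in general domains}
\label{sec:4}

Unless stated otherwise, this section covers both cases, and constants depend only on $n,p,\GO$. The number $M$ is the one in Theorem~\ref{Thm:locGRE}.

\subsection{John domains and uniform domains}

The first two lemmas are known in substance; see \cite{Hurri,DD}, \cite[Lemma~3.2]{Conti}, and \cite{Jones}. We include the short arguments because we need to know what the constants depend on.

\begin{lemma}
\label{Lem:classical}
Let $G$ be a $c$-John domain. With $C=C(n,p,c)$, every $f\in C^1(G)$ satisfies
\begin{equation}
\label{Poincare}
\inf_{b}\|f-b\|_{L^p(G)}\le C\|d_G\nabla f\|_{L^p(G)}.
\end{equation}
If $p>1$ and $\CK_0$ is a connected component of $\CK$, then every $w\in C^1(G,\R^n)$ satisfies
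\begin{equation}
\label{FJMJohn}
\inf_{R\in\CK_0}\|\nabla w-R\|_{L^p(G)}\le C\|\dist(\nabla w,\CK_0)\|_{L^p(G)}.
\end{equation}
\end{lemma}

\begin{proof}
We follow \cite{DD}. Let $z$ be the center and $L=d_G(z)/c$. Extend a John curve $\gamma$ starting at $x$ to $[0,L]$ by the constant value $z$. Integrate $\nabla f$ along the paths $l\mapsto\gamma(l)+l\xi$ and average over $|\xi|<c/2$. If $b$ is the mean of $f$ on $B(z,cL/2)$, this gives
$$
|f(x)-b|\le C\int_0^Ll^{-n}\int_{B(\gamma(l),cl/2)}|\nabla f|\,dydl\le C\int_{\{y\in G:\,|x-y|\le4d_G(y)/c\}}\frac{|\nabla f(y)|}{|x-y|^{n-1}}dy.
$$
Hence $\int_G|f-b||g|\le C\int_Gd_G|\nabla f|\,\mathcal Mg$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. It is bounded on $L^{p'}$, so (\ref{Poincare}) follows by duality.

For (\ref{FJMJohn}), apply Theorem~\ref{Thm:FJM}, after a reflection if necessary, or Korn's inequality on slightly enlarged Whitney cubes $Q$ of $G$. Call the resulting matrices $R_Q$. With a Whitney partition of unity, put $f=\sum_Q\varphi_QR_Q$. Then
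$$
f-\nabla w=\sum_Q\varphi_Q(R_Q-\nabla w),\qquad\nabla f=\sum_Q(R_Q-\nabla w)\otimes\nabla\varphi_Q.
$$
So $\|f-\nabla w\|_{L^p}+\|d_G\nabla f\|_{L^p}$ is bounded by the right side of (\ref{FJMJohn}). Apply (\ref{Poincare}) to $f$, and replace the constant matrix by a nearest point of $\CK_0$.
\end{proof}

\begin{lemma}
\label{Lem:local}
Let $\GO$ be uniform. There is $c=c(\GO)>0$ such that for all $x\in\GO$ and $0<\tau\le1$ one can find a $c$-John domain $G$ with center $z$ satisfying $\GO(x,\tau)\subset G\subset\GO(x,\tau/c)$ and $d_G(z)\ge c\tau$.
\end{lemma}

\begin{proof}
If $\tau\ge\frac18\diam\GO$, take $G=\GO$. Otherwise join $x$ by a uniform curve to a point at distance more than $2\tau$, and let $z$ be the point at arc length $\tau$. Then $d_\GO(z)\ge\tau/U$. Put $d=\min(d_\GO,\tau)$. For $y\in\GO(x,\tau)$, a uniform curve $\gamma_y$ from $y$ to $z$ has length $\ell\le2U\tau$. Distinguishing whether $\ell-l\le\tau/(2U)$ or not, we find that $d(\gamma_y(l))\ge l/(4U^3)$.

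Let $G$ be the union of all the balls $B(\gamma_y(l),d(\gamma_y(l)))$. The inclusions and the bound on $d_G(z)$ are clear. From a point of the ball centered at $\gamma_y(l_0)$, go radially to its center and then follow $\gamma_y$. On the radial part, $d_G$ is at least the length traveled. At $\gamma_y(l)$ the length traveled is at most
$$
d(\gamma_y(l_0))+l-l_0\le d(\gamma_y(l))+2l\le(1+8U^3)\,d_G(\gamma_y(l)).
$$
So $G$ is a John domain with a constant depending only on $U$.
\end{proof}

Next we carry the local estimates to the boundary in steps of length exactly $t$.

\begin{lemma}
\label{Lem:chain}
Let $G$ be a $c$-John domain with center $z$, let $0<t\le d_G(z)/M$, and let $u$ be a field on $G$.
\begin{itemize}
\item[(a)] One has $\inf_{r\in\CR}\int_G|u-r|^p\le C\CE_t(u;G)$, where $C$ depends only on $n,p,c$ and an upper bound for $\diam G/t$.
\item[(b)] There are $\lambda\in(0,1)$ and $C$, depending only on $n,p,c$, such that for all $x\in G$,
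$$
\inf_{r\in\CR}\int_{G\cap B(x,\lambda t)}|u-r|^p\le C\,\CE_t\bigl(u;G\cap B(x,t/\lambda)\bigr).
$$
\end{itemize}
\end{lemma}

\begin{proof}
We may take $t=1$. Suppose that $|y-y'|=1$, $0<h\le1$, and $B(y,h)\subset G$. For $\xi\in G\cap B(y',h/2)$, the spherical cap $\{\xi+e:|e|=1,\ |e-(y-y')|<h/2\}$ lies in $B(y,h)$. Apply Lemma~\ref{Lem:tri}(b) to this cap and the point $\xi$, and integrate in $\xi$. For every $r\in\CR$ we get
\begin{equation}
\label{step}
\int_{G\cap B(y',h/2)}|u-r|^p\le C(n,p,h)\Bigl(\int_{B(y,h)}|u-r|^p+\CE_1\bigl(u;G\cap B(y,2)\bigr)\Bigr).
\end{equation}

Given $x\in G$, set $y_0=x$. As long as $|y_k-z|\ge1$, let $y_{k+1}$ be the first point after $y_k$ on a fixed John curve of $x$ with $|y_{k+1}-y_k|=1$. Then $d_G(y_k)\ge ck$. In particular $B(y_k,c)\subset G$ for $k\ge1$. If $y_J$ is defined, we use (\ref{step}) backwards along the chain with $h=c,c/2,\dots$ and obtain
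\begin{equation}
\label{chain}
\int_{G\cap B(x,c2^{-J})}|u-r|^p\le C(n,p,c,J)\Bigl(\int_{G\cap B(y_J,c)}|u-r|^p+\CE_1\bigl(u;G\cap B(x,J+2)\bigr)\Bigr).
\end{equation}

For (a), run the chain until $y_J\in B(z,1)$. This takes $J\le\diam G/c$ steps, and $B(y_J,c)\subset B(z,2)$. Take $r$ from Theorem~\ref{Thm:locGRE} or \ref{Thm:locKFI}, applied in $B(z,M)\subset G$. This $r$ does not depend on $x$. A bounded number of the balls on the left of (\ref{chain}) cover $G$, and (a) follows.

For (b), stop as soon as $y_J\in B(z,1)$ or $J\ge M/c$. Then $J\le M/c+1$. In the first event choose $r$ as before. In the second, $B(y_J,M)\subset G$, and we choose $r$ by the local theorem in that ball. Either way (\ref{chain}) gives (b).
\end{proof}

\subsection{Local distance to rigid motions}
\label{Sub:4.2}

Let $\GO$ be regular and $u\in L^p(\GO,\R^n)$. For $x\in\GO$ and $0<t\le1$ define
$$
\beta(x,t)^p=\min_{r\in\CR}\ t^{-n}\int_{\GO(x,t)}|u-r|^pdy,\qquad\Phi(t)=\int_\GO\beta(x,t)^pdx.
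$$
These quantities are modeled on the local polynomial approximations used for function spaces on regular sets \cite{JW}. The function $\beta$ is upper semicontinuous. Testing with $r(y)=u(x)+R(y-x)$ for a fixed $R\in\CK$, and using continuity of translations in $L^p$, we see that $\Phi(t)\to0$ as $t\to0$.

For a John domain with center $z$ we take $t_*=d_\GO(z)/M$. If $\GO$ is uniform, we replace this number by its minimum with $c/M$, where $c$ comes from Lemma~\ref{Lem:local}.

\begin{lemma}
\label{Lem:Phi}
\leavevmode
\begin{itemize}
\item[(a)] $\Phi(\tau)\le C\Phi(t)$ for $0<\tau\le t\le1$.
\item[(b)] If (D) holds, then $\int\Phi\,d\nu\le C(n,p,\GO,c_0)\int\CE_t(u)\,d\nu$.
\item[(c)] If $\GO$ is a John domain, then $\Phi(\lambda t)\le C\CE_t(u)$ for $t\le t_*$, with $\lambda$ from Lemma~\ref{Lem:chain}. Moreover, $\Phi(1)\le C(n,p,\GO,\theta)\CE_t(u)$ for $0<\theta\le t\le t_*$.
\item[(d)] If $\GO$ is uniform, then $\Phi(4t)\le C\CE_t(u)$ for $t\le t_*$.
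\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\tau\ge t/2$, then $\beta(x,\tau)^p\le2^n\beta(x,t)^p$. If $\tau<t/2$, test $\beta(x,\tau)$ for $x\in\GO(y,t/2)$ with a minimizer for $\beta(y,t)$. Fubini's theorem gives $\int_{\GO(y,t/2)}\beta(x,\tau)^pdx\le Ct^n\beta(y,t)^p$. Integrate over $y\in\GO$ and use regularity.

(b) Apply Lemma~\ref{Lem:tri}(c) to $\GO(x,t)$ and integrate in $x$. This gives
$$
\Phi(t)\le Ct^{-n}\int_\GO\int_\GO\one_{\{ht\le|y-y'|\le2t\}}|Su(y,y')|^pdydy'.
$$
Now integrate against $t^{n-1}\rho(t)dt$. By (D), the integral of $\rho(t)/t$ over $[l/2,l/h]\cap(0,1]$ is at most $C\rho(l)$, where $l=|y-y'|$.

(c) This follows from Lemma~\ref{Lem:chain} with $G=\GO$, together with the bound
\begin{equation}
\label{overlap}
\int_\GO\CE_t(u;\GO(x,\tau))\,dx\le C\tau^n\CE_t(u).
\end{equation}

(d) Take $G$ from Lemma~\ref{Lem:local} with $\tau=Mt/c\in[4t,1]$. Lemma~\ref{Lem:chain}(a) applies to $G$ and gives $\beta(x,4t)^p\le Ct^{-n}\CE_t(u;\GO(x,Ct))$. Then use (\ref{overlap}).
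\end{proof}

To bound the left side of (\ref{main}) by $\Phi$, we smooth $u$ at scale $t$. Write $b_t=\beta(\cdot,t)/t$, so that $\|b_t\|_{L^p(\GO)}^p=t^{-p}\Phi(t)$. Fix a best approximation $r_0\in\CR$ of $u$ in $L^p(\GO)$, and let $R_0=\nabla r_0$.

\begin{lemma}
\label{Lem:smooth}
For $0<t\le1$ there are maps $u_t$, smooth near $\overline\GO$, whose gradients $F_t=\nabla u_t$ satisfy on $\GO$
\begin{equation}
\label{Ft}
\dist(F_t,\CK)+t|\nabla F_t|+|F_t-F_{t/2}|\le Cb_t,\qquad|F_{1/2}-R_0|\le Cb_{1/2}.
\end{equation}
Moreover, for Borel sets $G\subset\GO$ and for $0<\tau\le t/2$,
\begin{align}
\label{approx}
\int_G|u-u_t|^p&\le C\int_{\{x\in\GO:\,\dist(x,G)<t\}}\beta(x,t)^pdx,\\
\label{bond}
\CD_\tau(u-r_0)&\le C\Phi(t)+C\tau^p\|F_t-R_0\|_{L^p(\GO)}^p.
\end{align}
\end{lemma}

\begin{proof}
Let $\{x_i\}$ be a maximal $t/8$-separated subset of $\GO$. The sets $\GO_i=\GO(x_i,t/4)$ have bounded overlap. Take a smooth partition of unity $\varphi_i$ near $\overline\GO$, with $\varphi_i$ supported in $B(x_i,t/4)$ and $|\nabla^k\varphi_i|\le Ct^{-k}$ for $k=1,2$. Let $r_i$ be a minimizer for $\beta(x_i,t/4)$, and set $u_t=\sum_i\varphi_ir_i$.

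Let $x\in\GO$, and let $r$ be any minimizer for $\beta(x,t)$. If $x\in\GO_i$, then $\GO_i\subset\GO(x,t)$, so
\begin{equation}
\label{ri}
\int_{\GO_i}|u-r_i|^p\le\int_{\GO_i}|u-r|^p\le t^n\beta(x,t)^p.
\end{equation}
Lemma~\ref{Lem:tri}(a) gives $|r_i(x)-r(x)|+t|\nabla r_i-\nabla r|\le C\beta(x,t)$. Since $u_t-r=\sum_i\varphi_i(r_i-r)$, we get
\begin{equation}
\label{jet}
|u_t(x)-r(x)|+t|F_t(x)-\nabla r|+t^2|\nabla F_t(x)|\le C\beta(x,t).
\end{equation}
In the same way, the gradients of minimizers for $\beta(x,t)$ and $\beta(x,t/2)$ differ by at most $Cb_t(x)$. Also $b_{t/2}\le Cb_t$, and $r_0$ is a minimizer for $\beta(x,1/2)$ because $\GO(x,1/2)=\GO$. Hence (\ref{jet}) implies (\ref{Ft}). Averaging (\ref{ri}) over $x\in\GO_i$ and summing over the $\GO_i$ that meet $G$ gives (\ref{approx}).

Finally, let $\ell_x(y)=u_t(x)+F_t(x)(y-x)$. By (\ref{jet}), $\int_{\GO(x,t)}|u-\ell_x|^p\le Ct^n\beta(x,t)^p$. If $y$ and $y'=y+\tau e$ lie in $\GO$ and $x\in\GO(y,t/2)$, then $y,y'\in\GO(x,t)$ and
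$$
|(u-r_0)(y')-(u-r_0)(y)|\le|(u-\ell_x)(y')|+|(u-\ell_x)(y)|+\tau|F_t(x)-R_0|.
$$
Raise this to the power $p$, average over $x\in\GO(y,t/2)$, and integrate in $y$ and $e$. The result is (\ref{bond}).
\end{proof}

Put $t_j=2^{-j}$ for $j\ge1$. Part (a) of the next lemma is an inequality of Marchaud type. Parts (b) and (c) improve it by means of the classical rigidity estimates, and they are the source of the optimal constants.

\begin{lemma}
\label{Lem:Marchaud}
Let $0<t\le1/4$.
\begin{itemize}
\item[(a)] For every $0<q<p$,
\begin{equation}
\label{Marchaud}
\CD_t(u-r_0)\le C_q\sum_{j:\,t_j\ge t}(t/t_j)^q\,\Phi(t_j).
\end{equation}
\item[(b)] If $\GO$ is a John domain, then (\ref{Marchaud}) also holds for $q=p$.
\item[(c)] If $\GO$ is a John domain and $p>1$, then in the linear case
$$
\CD_t(u-r_0)+t^p\|u-r_0\|_{L^p(\GO)}^p\le C\Phi(4t).
$$
\end{itemize}
\end{lemma}

\begin{proof}
Norms are taken in $L^p(\GO)$. Choose $k\ge1$ with $2t\le t_k<4t$. By (\ref{bond}),
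\begin{equation}
\label{bondk}
\CD_t(u-r_0)\le C\Phi(t_k)+Ct^p\|F_{t_k}-R_0\|^p.
\end{equation}
Telescoping with (\ref{Ft}) gives $\|F_{t_k}-R_0\|\le C\sum_{j\le k}t_j^{-1}\Phi(t_j)^{1/p}$. This proves (b) for $p=1$ and, with H\"older's inequality, (a) for all $p$.

Now let $p>1$ and let $\GO$ be a John domain. Let $\CK_0$ be the component of $\CK$ containing $R_0$, and put
$$
X=\|\dist(F_{t_k},\CK_0)\|^p+\|b_{t_k}\|^p.
$$
By (\ref{FJMJohn}), (\ref{Poincare}), and (\ref{approx}), there is $r\in\CR$ with $\|F_{t_k}-\nabla r\|^p+\|u-r\|^p\le CX$. Since $r_0$ is a best approximation, $\|r-r_0\|\le2\|u-r\|$, and so $|\nabla r-R_0|^p\le CX$. Therefore
\begin{equation}
\label{X}
\|F_{t_k}-R_0\|^p+\|u-r_0\|^p\le CX.
\end{equation}
In the linear case $\CK_0=\CK$, so $X\le Ct_k^{-p}\Phi(t_k)$. This gives (b) in that case and, with Lemma~\ref{Lem:Phi}(a), also (c).

In the nonlinear case fix $x\in\GO$. By (\ref{Ft}), each term of the sequence $R_0,F_{t_1}(x),\dots,F_{t_k}(x)$ lies within $\eta=C\max_{j\le k}b_{t_j}(x)$ of $\mathrm O(n)$ and of the preceding term. Every point of one component of $\mathrm O(n)$ is at distance exactly $2$ from the other component. If $3\eta<2$, induction shows that all terms lie within $\eta$ of $\CK_0$. If $3\eta\ge2$, then $\dist(F_{t_k}(x),\CK_0)\le\eta+2\le4\eta$. In both events
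$$
\dist^p(F_{t_k}(x),\CK_0)\le C\sum_{j\le k}b_{t_j}(x)^p.
$$
Thus $X\le C\sum_{j\le k}t_j^{-p}\Phi(t_j)$, and (b) follows from (\ref{bondk}) and (\ref{X}).
\end{proof}

\subsection{The upper bounds in Theorems~\ref{Thm:GRE}--\ref{Thm:KFI}}

We may assume that the right side of (\ref{main}) is finite. Then $u\in L^p(\GO)$, by Lemma~\ref{Lem:chain}(a) under (A) and by Lemma~\ref{Lem:tri}(c) under (B). So Section~\ref{Sub:4.2} applies. Recall that $\GO$ has no bonds longer than $1/4$. We write
$$
I_q(a)=\int\min(1,t/a)^qd\nu(t)=qa^{-q}\int_0^a\tau^{q-1}N(\tau)d\tau.
$$

\begin{proof}[Proof of sufficiency in Theorems~\ref{Thm:GRE} and \ref{Thm:KFI}(i)]
\textbf{Step 1. Improving the exponent.} After the substitution $t\mapsto1/t$, condition (H) has the form of the Ari\~no--Muckenhoupt condition for Hardy's inequality on monotone functions \cite{AM}. Like that condition, it improves itself. Let
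$$
H(a)=m(a)+a^pN(a)=p\int_0^a\tau^{p-1}N(\tau)d\tau,\qquad\gamma=\frac p{1+\kappa}.
$$
By (H), $aH'(a)\ge\gamma H(a)$ for almost all $a\le a_0$. Hence $H(\tau)\le(\tau/a)^\gamma H(a)$ for $\tau\le a\le a_0$, and so
$$
N(\tau)\le\tau^{-p}H(\tau)\le(1+\kappa)(a/\tau)^{p-\gamma}N(a).
$$
With $q=p-\gamma/2$ we conclude that
\begin{equation}
\label{Iq}
I_q(a)\le C(p,\kappa)N(a)\qquad\text{for }0<a\le a_0.
\end{equation}
Since $I_q$ is nonincreasing, it is finite everywhere.

\textbf{Step 2. Summation by parts.} Let $\Psi(t)=\sup_{\tau\le t}\Phi(\tau)$. Then $\Psi\le C\Phi$ by Lemma~\ref{Lem:Phi}(a), and $\Psi(0+)=0$. The numbers $\Delta_i=\Psi(t_i)-\Psi(t_{i+1})$ are nonnegative, and
\begin{equation}
\label{layers}
\Psi(t_j)=\sum_{i\ge j}\Delta_i,\qquad\sum_{i:\,t_i\le t}\Delta_i\le\Psi(t).
\end{equation}
We insert the first formula in (\ref{Marchaud}). Since $\sum_{j\le i,\ t_j\ge t}(t/t_j)^q\le C_q\min(1,t/t_i)^q$, integration gives
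\begin{equation}
\label{sum}
\int\CD_t(u-r_0)\,d\nu\le C_q\sum_{i\ge1}\Delta_iI_q(t_i).
\end{equation}

\textbf{Step 3. Conclusion.} In this step the constants also depend on $\nu$. Under (B) we have $N(1/2)>0$, so (\ref{Iq}) gives $I_q(t_i)\le CN(t_i)$ for all $i\ge1$. By (\ref{layers}) and Lemma~\ref{Lem:Phi}(b),
\begin{equation}
\label{sumB}
\sum_{i\ge1}\Delta_iN(t_i)\le\int\Psi\,d\nu\le C(n,p,\GO,c_0)\int\CE_t(u)\,d\nu,
\end{equation}
and (\ref{main}) follows.

Under (A), choose $\theta>0$ with $\nu([\theta,t_*])>0$. Then $N(a)\le C\nu((a,t_*])$ for $a<\theta$. Hence there is $i_0$ such that
$$
I_q(t_i)\le\lambda^{-q}I_q(t_i/\lambda)\le C\nu\bigl((t_i/\lambda,t_*]\bigr)\qquad\text{for }i\ge i_0.
$$
By (\ref{layers}) and both parts of Lemma~\ref{Lem:Phi}(c),
\begin{align*}
\sum_{i\ge i_0}\Delta_iI_q(t_i)&\le C\int_{(0,t_*]}\Psi(\lambda t)\,d\nu\le C\int\CE_t(u)\,d\nu,\\
\sum_{i<i_0}\Delta_iI_q(t_i)&\le C\Psi(1)\le C\int_{[\theta,t_*]}\CE_t(u)\,d\nu.
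\end{align*}
Together with (\ref{sum}), this proves (\ref{main}).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{Thm:const}]
(i) By Lemma~\ref{Lem:Marchaud}(b), inequality (\ref{sum}) holds with $q=p$. Since $I_p(a)=a^{-p}m(a)+N(a)$, the general bound follows from (\ref{sumB}). For the fractional kernel we can take $c_0=2^{n+p}$, and for $a\le1/2$,
$$
m(a)=\frac{a^{p-sp}}{p(1-s)},\qquad N(a)\ge(2a)^{-sp}\ln2.
$$
This gives $C_{\rm GRE}\le C/(1-s)$.

(ii) We first prove that
\begin{equation}
\label{growth}
\Phi(\tau)\le C(\tau/t)^{p+1}\Phi(t)\qquad\text{for }0<t\le\tau\le1.
\end{equation}
Fix $x\in\GO$ and take $G$ from Lemma~\ref{Lem:local}. We claim that
\begin{equation}
\label{twowell}
\min_{R\in\mathrm O(n)}\int_G|F_t-R|^p\le C\,\frac\tau t\int_Gb_t^p.
\end{equation}
For $p=1$, apply (\ref{Poincare}) to $F_t$, use (\ref{Ft}), and replace the constant matrix by a nearest point of $\mathrm O(n)$.

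For $p>1$, fix a smooth compactly supported $\chi\colon\R^{n\times n}\to[0,1]$ that equals $1$ within distance $1/2$ of $\mathrm{SO}(n)$ and $0$ within distance $1/2$ of the other component of $\mathrm O(n)$. Where $\dist(F_t,\mathrm O(n))<1/2$, the gradient of $\chi(F_t)$ vanishes. Elsewhere $b_t\ge c>0$ by (\ref{Ft}). Hence $|\nabla(\chi(F_t))|\le Cb_t^p/t$. Inequality (\ref{Poincare}) with exponent $1$ gives a number $\bar\chi$ with
$$
\int_G|\chi(F_t)-\bar\chi|\le C\,\frac\tau t\int_Gb_t^p.
$$
Let $\CK_0=\mathrm{SO}(n)$ if $\bar\chi\ge1/2$, and let $\CK_0$ be the other component otherwise. Then $\dist^p(F_t,\CK_0)\le Cb_t^p+C|\chi(F_t)-\bar\chi|$, and (\ref{FJMJohn}) yields (\ref{twowell}).

From (\ref{twowell}), (\ref{Poincare}), and (\ref{approx}) we obtain
$$
\beta(x,\tau)^p\le C(\tau/t)^{p+1}\tau^{-n}\int_{\GO(x,C\tau)}\beta(y,t)^pdy.
$$
Integration in $x$ proves (\ref{growth}).

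By (\ref{growth}) and Lemma~\ref{Lem:Phi}(a),(d), we have $\Phi\le C\Theta$ on $(0,1]$, where
$$
\Theta(\tau)=\inf_{0<t\le t_*}\Bigl(1+\frac{\min(\tau,t_*)^{p+1}}{t^{p+1}}\Bigr)\CE_t(u).
$$
As a function of $\tau^{p+1}$, $\Theta$ is nonnegative, concave, and nondecreasing, and it is constant for $\tau\ge t_*$. Therefore
$$
\Theta(\tau)=\int_{[0,t_*]}\min(1,\tau/a)^{p+1}d\pi(a)
$$
for some nonnegative measure $\pi$, where $\min(1,\tau/0)=1$. Summing two geometric series gives
$$
\sum_{j:\,t_j\ge t}(t/t_j)^p\min(1,t_j/a)^{p+1}\le C\min(1,t/a)^p.
$$
The inequality that defines $K(\nu)$ extends to $a=0$ by monotone convergence. So Lemma~\ref{Lem:Marchaud}(b) and the bound $\Theta(t)\le2\CE_t(u)$ for $t\le t_*$ give
$$
\int\CD_t(u-r_0)\,d\nu\le C\int I_p(a)\,d\pi(a)\le CK(\nu)\int_{(0,t_*]}\Theta\,d\nu\le CK(\nu)\int\CE_t(u)\,d\nu.
$$
For $\nu=\delta_h$ and for $\rho=\one_{(0,h)}$, the quotient in $K(\nu)$ is at most $C\max(1,a/h)\le C/h$.
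\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:KFI}(ii) and (iii)]
If $\GO$ is uniform, Lemmas~\ref{Lem:Marchaud}(c) and \ref{Lem:Phi}(d) give a Korn inequality for each bond length separately:
$$
\CD_t(u-r_0)+t^p\|u-r_0\|_{L^p(\GO)}^p\le C\CE_t(u)\qquad\text{for all }0<t\le t_*.
$$
Here $r_0$ does not depend on $t$, so we may integrate over $(0,t_*]$. This bounds the contribution of the short bonds, and also $m(t_*)\|u-r_0\|^p_{L^p(\GO)}$. The longer bonds contribute at most $2^pN(t_*)\|u-r_0\|_{L^p(\GO)}^p$, and $N(t_*)\le t_*^{-p}m(1)$. This proves (ii).

Under (D) we have $\int_{(0,1/4]}\Phi(4t)\,d\nu\le c_0^2\int\Phi\,d\nu$. So (iii) follows from Lemmas~\ref{Lem:Marchaud}(c) and \ref{Lem:Phi}(b).
\end{proof}

\section{Proof of necessity and of the lower bounds}
\label{sec:5}

If (H) fails, the kernel concentrates along a sequence of scales, as in the limit of Bourgain, Brezis, and Mironescu \cite{BBM}. Then (\ref{main}) would imply a false local inequality. That the local limit is an obstruction was already pointed out in \cite{Scott,MS}.

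\begin{proof}[Proof of necessity in Theorems~\ref{Thm:GRE} and \ref{Thm:KFI}(i)]
We use only that $|\GO|>0$. Suppose that (\ref{main}) holds with a constant $C_*$ and that (H) fails. Then there are $\alpha_k\to0$ with $m(\alpha_k)>0$ and $\alpha_k^pN(\alpha_k)/m(\alpha_k)\to0$. Multiplying $\alpha_k$ by a slowly growing factor, we find $a_k\to0$ with
$$
\alpha_k/a_k\to0,\qquad a_k^pN(\alpha_k)/m(\alpha_k)\to0.
$$
Let $y_0\ne y_1$ be density points of $\GO$. Put $R_*=I$ in the nonlinear case and $R_*=0$ in the linear case. For $v\in C_c^\infty(B_1,\R^n)$ define
$$
u_k(x)=R_*x+a_kv\Bigl(\frac{x-y_0}{a_k}\Bigr),\qquad Z_k=a_k^nm(\alpha_k),\qquad W=\int_{B_1}\dist^p(R_*+\nabla v,\CK).
$$

The bonds longer than $\alpha_k$ have energy at most $2^pa_k^{n+p}\|v\|_{L^p}^pN(\alpha_k)=o(Z_k)$. For $t\le\alpha_k$ and $\xi=(x-y_0)/a_k$, Taylor's formula gives, uniformly,
\begin{equation}
\label{Taylor}
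u_k(x+te)-u_k(x)=t\bigl(R_*+\nabla v(\xi)\bigr)e+O(t\alpha_k/a_k).
\end{equation}
For large $k$ these short bonds are unstrained when $|\xi|>2$. Thus $\int\CE_t(u_k)d\nu\le(W+o(1))Z_k$. By (\ref{main}) there are $r_k\in\CR$, with gradients $R_k$, such that
$$
\int\CD_t(u_k-r_k)\,d\nu\le(C_*W+o(1))Z_k.
$$

For $t\le\alpha_k$ and $i=0,1$, the set of $x\in B(y_i,a_k)$ with $x\notin\GO$ or $x+te\notin\GO$ has measure at most $2|B(y_i,2a_k)\setminus\GO|=o(a_k^n)$. Also $\int|Ae|^pd\sigma\ge c|A|^p$ for every matrix $A$. The short bonds starting in $B(y_1,a_k)$, near which $u_k=R_*x$, therefore give
$$
\limsup_k|R_*-R_k|^p\le CC_*W.
$$
By (\ref{Taylor}), those starting in $B(y_0,a_k)$ then give
$$
\limsup_k\int_{B_1}|R_*-R_k+\nabla v|^p\le CC_*W.
$$
Consequently
\begin{equation}
\label{false}
\int_{B_1}|\nabla v|^p\le CC_*\int_{B_1}\dist^p(R_*+\nabla v,\CK).
\end{equation}
By density, (\ref{false}) holds for all $v\in W_0^{1,p}(B_1,\R^n)$.

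Let $p=1$. In the linear case (\ref{false}) contradicts Ornstein's theorem. In the nonlinear case we replace a smooth $v$ by $\Ge v$, divide by $\Ge$, and let $\Ge\to0$, which leads to the same contradiction.

It remains to treat the nonlinear case with $p>1$. For $\eta,h\in(0,1/4)$, take $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1-\eta}$. Set $v(x)=-2\zeta(x)\min((x_1)_+,h)\,e_1$. Then
$$
I+\nabla v=I-2\zeta\,\one_{\{0<x_1<h\}}\,e_1\otimes e_1+O_\eta(h).
$$
The main term is orthogonal outside the set $\{0<x_1<h\}\cap(B_1\setminus B_{1-\eta})$, whose measure is at most $C\eta h$. So (\ref{false}) gives $ch\le C_*(C\eta h+C_\eta h^p)$. Dividing by $h$, and letting first $h\to0$ and then $\eta\to0$, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{Thm:const}]
Place the origin at the John center of $\GO$, so that $B_{4t_*}\subset\GO$. Consider the fold $u(x)=(|x_1|,x_2,\dots,x_n)$. Only bonds that cross $\{x_1=0\}$ are strained, and $|\omega u(x,y)|\le|x-y|$. Hence $\CE_t(u)\le Ct^{p+1}$.

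On the two balls $B(\pm2t_*e_1,2t_*)$ the gradient of $u$ takes two constant values at distance $2$ from each other. Every matrix is at distance at least $1$ from one of them. So $\CD_t(u-r)\ge ct^p$ for all $r\in\CR$ and $t\le t_*$, and
$$
C_{\rm GRE}\ge\frac{c\,m(t_*)}{\int t^{p+1}d\nu}.
$$
For the fractional kernel, $m(t_*)\ge t_*^p/(p(1-s))$ and the denominator is at most $1$. For a kernel supported in $(0,h]$ with $h\le t_*$, the denominator is at most $h\,m(t_*)$. Both lower bounds follow.
\end{proof}

\begin{remark}
Cases (A) and (B) of Theorem~\ref{Thm:GRE} cannot be merged. The set
$$
\GO=\bigcup_{j\ge2}\{4^{-j}<|x|<2\cdot4^{-j}\}
$$
is regular, and $\nu=\delta_h$ with $h=3\cdot4^{-k}$, $k\ge3$, satisfies (H). The sphere of radius $h$ about $y=4^{-k}e_1$ meets $\overline\GO$ only at $y\pm he_1$. The bonds of length $h$ with an end in $\GO(y,\eta)$ have measure $\mu_\eta>0$, and their directions tend to $\pm e_1$ as $\eta\to0$. So $u=x+\eta\one_{\GO(y,\eta)}e_2$ has $\CE_h(u)=o(\eta^p\mu_\eta)$. On the other hand, $\CD_h(u-r)\ge c\eta^p\mu_\eta$ for every isometry $r$. These bonds give this bound if $h|\nabla r-I|\le\eta/2$, and the remaining bonds give it otherwise. Thus $C_{\rm GRE}=\infty$ for arbitrarily small $h$.
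\end{remark}

\end{document}
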